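\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DF}{U_{\mathcal{A}}}
\newcommand{\ov}[2]{\langle #1,#2\rangle}
\newcommand{\TEST}{{\sc Testing Quadratic M${}_2$-Representability}}
\newcommand{\FIT}{{\sc Path Fitting}}
\newcommand{\CLO}{{\sc Closing}}
\newcommand{\ASS}{{\sc Assembly}}
\newcommand{\REC}{{\sc Edge Recovery}}
\newcommand{\qqed}{\hfill$\blacksquare$}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
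\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Testing quadratic M${}_2$-representability of binary VCSPs\\ in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirai, Iwamasa, Murota, and \v{Z}ivn\'y gave an $O(n^4)$-time algorithm that decides whether a finite-valued binary VCSP instance with $n$ variable--value pairs is the sum of two quadratic M-convex functions, and that finds the summands. We solve this problem in $O(n^2)$ time, which is optimal. More precisely, our algorithm is deterministic and takes $O(N+n\log n)$ time, where $N\le n^2$ is the number of costs in the input. It is therefore nearly linear on sparse instances as well.

The algorithm also accepts infinite costs. Within the same time it recognizes the general-valued instances that become laminar when costs are shifted between binary and unary terms. If instead arbitrary quadratic M-convex summands are allowed, the general-valued problem is shown to be coNP-hard. The main tool is an algorithm that reconstructs a tree and a family of paths in it from the signed lengths of their pairwise intersections.
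\end{abstract}

\section{Introduction}\label{sec:intro}
In a {\it binary valued constraint satisfaction problem (binary VCSP)}, one assigns values to $r\ge2$ variables so as to minimize a sum of unary and binary costs. We identify the domains of the variables with the classes of a partition $\mathcal A=\{A_1,\dots,A_r\}$ of $[n]:=\{1,\dots,n\}$, where $|A_p|\ge2$. Writing $x(X):=\sum_{i\in X}x_i$, the assignments form the set
\[
\DF:=\{x\in\{0,1\}^n\mid x(A_p)=1\ (p\in[r])\}.
\]
An instance $F$ has the following form.
\begin{description}
\item[Given:] Costs $a_i\in\R$ for $i\in[n]$, a graph $([r],E)$, and for each $pq\in E$ a table of costs $a_{ij}=a_{ji}\in\R\cup\{+\infty\}$ ($i\in A_p$, $j\in A_q$). All other $a_{ij}$ are zero.
\item[Problem:] Minimize the function $f$ that equals $\sum_i a_ix_i+\sum_{i<j}a_{ij}x_ix_j$ on $\DF$ and $+\infty$ elsewhere in $\{0,1\}^n$.
\end{description}
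The instance is {\it finite-valued} if all $a_{ij}$ are finite. Its size is
\[
N:=n+\sum_{pq\in E}|A_p||A_q|\le n^2 .
\]

Discrete convex analysis~\cite{Murota} supplies a tractable class of such instances. A function $g:\{0,1\}^n\to\R\cup\{+\infty\}$ is {\it M-convex} if, whenever $g(x)$ and $g(y)$ are finite and $x_i>y_i$, some $j$ with $x_j<y_j$ satisfies
\[
g(x)+g(y)\ge g(x-\chi_i+\chi_j)+g(y+\chi_i-\chi_j).
\]
Here $\chi_i$ denotes a unit vector. We call $g$ {\it quadratic} if it is $+\infty$ outside the hyperplane $x([n])=r$ and is given on that hyperplane by a polynomial of degree at most two, in which the coefficients of the products $x_ix_j$ may be $+\infty$. The instance $F$ is {\it quadratic M${}_2$-representable} if $f$ is the sum of two quadratic M-convex functions. Once the summands are known, $f$ can be minimized by M-convex intersection. This led Hirai, Iwamasa, Murota, and \v{Z}ivn\'y~\cite{HIMZ} to the following problem.
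\begin{description}
\item[\underline\TEST]
\item[Given:] A finite-valued binary VCSP instance $F$.
\item[Problem:] Find quadratic M-convex functions $f_1,f_2$ with $f=f_1+f_2$, or report that there are none.
\end{description}
Their main theorem \cite[Theorem~1.1]{HIMZ} solves it in $O(n^4)$ time, and we know of no better bound in the literature. Our first result is the following.

\begin{thm}\label{thm:main}
\TEST\ is solvable deterministically in $O(N+n\log n)$ time, and hence in $O(n^2)$ time.
\end{thm}

The summands are returned in a form of size $O(n)$, from which their coefficient matrices can be written down in $O(n^2)$ time.

We prove Theorem~\ref{thm:main} in a form that permits infinite costs. Consider a partition $\cB$ of $[n]$ into {\it blocks}, a laminar family $\cL$ of unions of blocks, and a positive weight $c$ on $\cL$. We call $(\cB,\cL,c)$ a {\it laminar representation} of $F$ if there are reals $u_{iq}$ such that
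\begin{equation}\label{eq:rep}
a_{ij}=\begin{cases}
+\infty&\text{if $i$ and $j$ lie in one block},\\
\sum\{c(X)\mid i,j\in X\in\cL\}+u_{iq}+u_{jp}&\text{otherwise}
\end{cases}
\end{equation}
for all distinct $p,q\in[r]$, $i\in A_p$, and $j\in A_q$. The terms $u_{iq}$ account for arbitrary shifts of cost between binary and unary terms. A laminar representation always yields two quadratic M-convex summands, and for finite-valued instances the converse holds by the representation theorem of~\cite{HIMZ}; see Lemma~\ref{lem:rep}. With infinite costs the class includes, for example, minimum-weight bipartite matching, which lies outside the class of~\cite{HIMZ}.

\begin{thm}\label{thm:general}
Let $F$ be a binary VCSP instance, possibly with infinite costs. In $O(N+n\log n)$ time one can decide whether $F$ has a laminar representation and, if it has, find one together with quadratic M-convex functions $f_1,f_2$ satisfying $f=f_1+f_2$.
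\end{thm}

This also improves the $O(n^4)$ bound for minimization in \cite[Corollary~1.2]{HIMZ}.

\begin{cor}\label{cor:min}
An instance that has a laminar representation can be minimized in $O(N+rn\log n)$ time, without the representation being given. This applies in particular to every finite-valued quadratic M${}_2$-representable instance.
\end{cor}

Neither term of our bound can be dropped. Moreover, unless $\mathrm P=\mathrm{NP}$, laminar representability in Theorem~\ref{thm:general} cannot be replaced by quadratic M${}_2$-representability.

\begin{thm}\label{thm:lower}
\begin{description}
\item[{\rm(1)}] A deterministic algorithm for \TEST\ must read all $N$ costs in the worst case. It must read $\Omega(n^2)$ costs even if only the answer yes or no is required.
\item[{\rm(2)}] Finding a laminar representation requires $\Omega(n\log n)$ comparisons, even for finite-valued instances with $N=O(n)$.
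\item[{\rm(3)}] For instances with costs in $\{0,1,+\infty\}$, deciding quadratic M${}_2$-representability is coNP-hard, even if every value occurs in an assignment of finite cost.
\end{description}
\end{thm}

\paragraph{Overview.}
Let $\mathcal A=\{\{1,2\},\{3,4\},\{5,6\}\}$, and let the nonzero costs be $a_{24}=3$, $a_{26}=2$, and $a_{46}=1$. The chain $\{2,4,5,6\}\supset\{2,4,6\}\supset\{2,6\}$ with weights $2,1,1$ gives a laminar representation. Draw it as a path $v_0v_1v_2v_3$ with edge lengths $2,1,1$, placing $1,3$ at $v_0$, $5$ at $v_1$, $4$ at $v_2$, and $2,6$ at $v_3$. The three variables become the directed paths from $v_0$ to $v_3$, from $v_0$ to $v_2$, and from $v_1$ to $v_3$. Their pairwise intersections have lengths $3,2,1$, which are the given costs.

In general, the tables reveal the signed intersection lengths of $O(n)$ paths in an unknown tree, except for pairs of paths that are required to share an end. Large domains and infinite costs both create such exceptions (Section~\ref{sec:rep}). We remove the exceptions by cutting the paths at a common end into edge-disjoint pieces (Section~\ref{sec:closing}). When it is known which paths use each edge, we build the tree by graph realization followed by a correction of orientations (Section~\ref{sec:assembly}).

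The main task is to find out which paths use each edge (Section~\ref{sec:recovery}). We split the paths into two groups so that at least half of the intersecting pairs go across, and we construct a tree for each group recursively. The two answers are then merged by M\"obius inversion. The inversion takes linear time because every row of the matrices to be inverted is a path in one of the two trees.

\paragraph{Application to products of two trees.}
The reconstruction algorithm also solves a problem on finite metric spaces.

\begin{cor}\label{cor:two}
Given a metric $d$ on $k$ points, one can decide in $O(k^2)$ time whether $d$ embeds isometrically into the $\ell_1$-product of two edge-weighted trees, and find an embedding if there is one.
\end{cor}

For comparison, an $O(k^2)$ bound is known for embedding into the $\ell_1$-plane~\cite{CCV}, and isometric subgraphs of products of two trees can be recognized in linear time~\cite{BCE}.

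\paragraph{Related works.}
\begin{itemize}
\item From~\cite{HIMZ} we take the representation theorem, and also the plan of first finding the cuts and then arranging them in a laminar family. These two phases cost $O(rn^2)$ and $O(n^4)$ time there, so both have to be replaced. The second phase was later applied to multipartite quartet systems~\cite{HI}.
\item Cooper and \v{Z}ivn\'y~\cite{CZ11,CZ12} introduced the joint winner property and cross-free convexity, and Corollary~\ref{cor:min} uses their flow network. By~\cite{IMZ}, Z-free instances with the joint winner property have laminar representations, also when infinite costs occur. Theorem~\ref{thm:general} detects this structure after arbitrary shifts of cost.
\item Iwamasa~\cite{Iwamasa} showed that testing the M-convexity of a single quadratic function is coNP-complete, but takes $O(n^2)$ time if every coordinate equals one at some point of finite value. By Theorem~\ref{thm:lower}~(3), that hypothesis does not suffice for two summands.
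\item Reconstructing intervals from intersection lengths goes back to Fulkerson and Gross~\cite{FG}. For $k$ intervals of unknown lengths with $m$ intersecting pairs, K\"obler, Kuhnert, and Watanabe~\cite{KKW} gave an $O(km)$-time algorithm. Graph realization was used for tree reconstruction by Gusfield~\cite{Gusfield}. Our Lemma~\ref{lem:common} is a signed form of the description of cliques of paths by Golumbic and Jamison~\cite{GJ}, and its use of pairs parallels the weak hierarchies of Bandelt and Dress~\cite{BD}.
\end{itemize}

\paragraph{Notation.}
We set $0\cdot(+\infty):=0$. A digraph is {\it simple} if its underlying undirected graph is simple. The median of three numbers, or of three vertices of a tree, is denoted by $\med$. We work on a unit-cost RAM. Costs are subjected only to arithmetic operations and comparisons, and they influence the discrete part of a computation only through comparisons. After linear preprocessing, lowest common ancestors in a tree, and hence medians, can be found in constant time~\cite{HarelTarjan}.

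\section{Representation by paths in a tree}\label{sec:rep}

\subsection{Tree models}\label{subsec:models}
The next lemma reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:general}.

\begin{lem}\label{lem:rep}
\begin{description}
\item[{\rm(1)}] An instance with a laminar representation is quadratic M${}_2$-representable.
\item[{\rm(2)}] A finite-valued quadratic M${}_2$-representable instance has a laminar representation whose blocks are singletons.
\end{description}
\end{lem}
\begin{proof}
(1). By \eqref{eq:rep} we have $f=f_1+f_2$, where
\begin{align*}
f_1(x)&:=\sum_{X\in\cL}c(X)\binom{x(X)}2&&\text{if $x([n])=r$ and $x(B)\le1$ for all $B\in\cB$},\\
f_2(x)&:=\sum_p\sum_{i\in A_p}\Bigl(a_i+\sum_{q\ne p}u_{iq}\Bigr)x_i&&\text{if $x\in\DF$},
\end{align*}
and both functions are $+\infty$ elsewhere. Both are quadratic. Both are laminar convex functions restricted to $x([n])=r$, so they are M-convex \cite[Section~6.3]{Murota}.

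(2). By \cite[Theorem~2.3]{HIMZ}, such an instance admits a laminar family $\cL$ and a positive weight $c$ for which $f(x)-\sum_{X\in\cL}c(X)\binom{x(X)}2$ is affine on $\DF$. Put $t_{ij}:=a_{ij}-\sum\{c(X)\mid i,j\in X\in\cL\}$. Comparing four assignments that differ only in the variables $p$ and $q$ gives $t_{ij}+t_{i'j'}=t_{ij'}+t_{i'j}$ for $i,i'\in A_p$ and $j,j'\in A_q$. Hence $t_{ij}$ has the form $u_{iq}+u_{jp}$.
\end{proof}

A {\it tree model} of a finite set $V$ consists of a tree $T$ with arbitrarily oriented edges, edge lengths $c_e>0$, and a map $\varphi$ from $V$ to the vertices of $T$. For $x,y\in V$, let $T[xy]$ be the path from $\varphi(x)$ to $\varphi(y)$. Let $\sigma_e(xy)$ be $1$, $-1$, or $0$ according as $T[xy]$ traverses $e$ forwards, backwards, or not at all. The {\it overlap} of two ordered pairs $\alpha,\beta$ is
\[
\ov\alpha\beta:=\sum_ec_e\sigma_e(\alpha)\sigma_e(\beta).
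\]
The common edges of two paths in a tree form a path. Thus $|\ov\alpha\beta|$ is their total length, and
\begin{equation}\label{eq:sign}
\sigma_e(\alpha)\sigma_e(\beta)=\sgn\ov\alpha\beta\qquad\text{for every common edge $e$ of $T[\alpha]$ and $T[\beta]$}.
\end{equation}
Choose a root, and let $s(x,y)$ be its distance from the lowest common ancestor of $\varphi(x)$ and $\varphi(y)$. Summing edge by edge gives
\begin{equation}\label{eq:dd}
\ov{xy}{x'y'}=s(y,y')-s(x,y')-s(y,x')+s(x,x').
\end{equation}
As a function of $x$, the overlap $\ov{xy}\beta$ is a constant minus the position on $T[\beta]$ of the vertex nearest to $\varphi(x)$. Projection onto a path preserves medians, so
\begin{equation}\label{eq:med}
\ov{oy}\beta=\med_{k}\ov{x^ky}\beta\qquad\text{if }\varphi(o)=\med(\varphi(x^1),\varphi(x^2),\varphi(x^3)).
\end{equation}

A weighted laminar family of unions of blocks corresponds to a rooted tree model of $\cB$. An edge stands for the union of the blocks placed below it; empty sets are discarded, and the weights of equal sets are added. The sum in \eqref{eq:rep} then becomes $s(B,B')$, where $B\ni i$ and $B'\ni j$, and we also write it as $s(i,j)$. We say that the model {\it represents} $F$ if \eqref{eq:rep} holds for some $u$.

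For a set $Z$ of ordered pairs, let $\mu(Z)$ be the total length of the edges lying on all the paths $T[\alpha]$ with $\alpha\in Z$. It is determined by the pairwise overlaps.

\begin{lem}\label{lem:common}
Let $|Z|\ge2$. Then $\mu(Z)>0$ if and only if $\ov\alpha\beta\ne0$ for all distinct $\alpha,\beta\in Z$ and $\ov\alpha\beta\ov\beta\gamma\ov\gamma\alpha>0$ for all distinct $\alpha,\beta,\gamma\in Z$. In this case, the intersection of all the paths is the intersection of two of them, and $\mu(Z)=\min_{\alpha\ne\beta}|\ov\alpha\beta|$.
\end{lem}
\begin{proof}
The conditions are necessary by \eqref{eq:sign}. Suppose that the paths pairwise share edges, but that no edge lies on all of them. By the Helly property of subtrees they have a common vertex $v$, and any two of them share an edge at $v$. Each path has at most two edges at $v$. Pairwise intersecting sets of size at most two with no common element include three of the form $\{e,e'\},\{e',e''\},\{e'',e\}$. If these three paths enter $v$ through $e,e',e''$, respectively, then their three overlaps are negative. Reversing a path does not change the product of the overlaps, so the product is negative in every case. This proves sufficiency.

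Now let the common part $K$ have an edge. At each end of $K$, partition $Z$ according to the edge by which the path continues beyond $K$, where a path that stops there forms a class of its own. Both partitions have at least two classes. Take $\alpha,\beta$ separated by the first partition. If the second does not separate them, take $\gamma$ from another class of the second; the first separates $\gamma$ from $\alpha$ or from $\beta$. So some pair is separated by both partitions, and its paths intersect exactly in $K$.
\end{proof}

\subsection{Three subproblems: \CLO, \ASS, and \REC}\label{subsec:sub}
Let $H=(V,P)$ be a simple digraph, and let $U\subseteq V$ be a set of {\it open} vertices. A pair of distinct arcs is {\it specified} if the arcs have no common open end.
\begin{description}
\item[\underline\FIT]
\item[Given:] $H$, $U$, and a real $w(\alpha,\beta)=w(\beta,\alpha)$ for each specified pair. Only the nonzero values are listed.
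\item[Problem:] Find a tree model of $V$ in which $\ov\alpha\beta=w(\alpha,\beta)$ for all specified pairs.
\end{description}
We write $m$ for the number of nonzero values and $\ell:=|V|+|P|$. In \FIT\ and its subproblems we {\it assume that a solution exists}. Inputs without a solution are dealt with by the final test in Section~\ref{subsec:verify}.

\begin{thm}\label{thm:fit}
\FIT\ is solvable in $O(m+\ell\log\ell)$ time, and the resulting tree has $O(\ell)$ edges.
\end{thm}

The {\it trace} of an edge $e$ on $S\subseteq P$ is the set $\{\alpha\in S\mid\sigma_e(\alpha)\ne0\}$. Let $c_S(X)$ be the total length of the edges whose trace on $S$ is $X$. The subproblems are as follows.
\begin{description}
\item[\underline\CLO] Given an instance of \FIT, construct a solvable instance with no open vertex, at most $m$ nonzero values, and $O(\ell)$ vertices and arcs. Its vertex set must contain $V$, and each of its solutions must restrict to a solution of the given instance.
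\item[\underline\ASS] Given $H$ and nonzero vectors $\tau_1,\dots,\tau_t\in\{0,\pm1\}^P$, find a tree model of $V$ with edge set $[t]$ such that $\sigma_e(\alpha)=\tau_e(\alpha)$ for all $e\in[t]$ and $\alpha\in P$. Lengths play no role here.
\item[\underline\REC] Given an instance of \FIT\ with no open vertex, list all traces $X$ on $P$ with $|X|\ge2$ in a solution, together with the numbers $c_P(X)$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
Solve \CLO, and then solve \REC\ for the new instance. In each listed set $X$ choose a {\it leader} $\alpha_X$, and define
\begin{equation}\label{eq:tau}
\tau_X(\alpha_X):=1,\qquad\tau_X(\beta):=\sgn w(\alpha_X,\beta)\quad(\beta\in X\setminus\{\alpha_X\}),\qquad\tau_X(\beta):=0\quad(\beta\notin X).
\end{equation}
By \eqref{eq:sign}, an edge with trace $X$ has $\sigma_e=\pm\tau_X$. In a solution, keep one suitably oriented edge for each listed $X$ and contract all other edges. This shows that \ASS\ is solvable for the vectors $\tau_X$. Solve it, and give the edge $X$ the length $c_P(X)$. Distinct arcs $\alpha,\beta$ then have overlap $\sum_Xc_P(X)\tau_X(\alpha)\tau_X(\beta)=w(\alpha,\beta)$. By Lemma~\ref{lem:count} there are $O(\ell)$ sets $X$, of total size $O(m+\ell)$. The time bound follows from Propositions~\ref{prop:closing}, \ref{prop:assembly}, and~\ref{prop:recovery}.
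\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}: Reduction}\label{subsec:reduction}
In the following algorithm, $\Omega$ is a symbol for a large number. Expressions $k\Omega+\xi$ are compared lexicographically, so the computation agrees with the one for every sufficiently large real $\Omega$.

\begin{description}
\item[Algorithm 1 (for finding a laminar representation):]
\item[Step 1:] Let $\cB$ be the set of components of the graph on $[n]$ formed by the pairs with $a_{ij}=+\infty$. Reject unless $a_{ij}=+\infty$ for all $i,j$ that lie in one block and in different domains. Let $\cB_p$ be the set of blocks meeting $A_p$, and choose an element of $A_p\cap B$ for each $B\in\cB_p$.
\item[Step 2:] Starting from the vertex set $\cB$, construct $H=(V,P)$ by treating each $p$ as follows.
\begin{itemize}
\item If $|\cB_p|\ge3$, let $o_p$ be a new vertex, and choose distinct $B_p^1,B_p^2,B_p^3\in\cB_p$.
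\item If $|\cB_p|\le2$, choose $o_p\in\cB_p$, and put $B_p^1=B_p^2=B_p^3:=o_p$.
\end{itemize}
The {\it arcs of $p$} are the arcs $o_pB$ with $B\in\cB_p\setminus\{o_p\}$. If several arcs join the same two vertices, keep only one. Declare all vertices open.
\item[Step 3:] For $pq\in E$, let $a(B,B')$ be the cost between the chosen elements of $A_p\cap B$ and $A_q\cap B'$, with $+\infty$ replaced by $\Omega$. For arcs of $p$ and $q$ without a common end, put
\[
w(o_pB,o_qB'):=\med_k\med_l\bigl(a(B,B')-a(B_p^k,B')-a(B,B_q^l)+a(B_p^k,B_q^l)\bigr).
\]
The values for $pq\notin E$ are zero.
\item[Step 4:] Run the algorithm of Theorem~\ref{thm:fit}. Reject if some value of $w$ involves $\Omega$, or if the run meets an undefined operation, exceeds its time bound, or fails to return a tree model within its size bound.
\item[Step 5:] If the model, restricted to $\cB$, represents $F$, output it with $f_1$ and $f_2$. Otherwise reject.\qqed
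\end{description}

The test in Step~1 amounts to counting the infinite entries, and repeated arcs are found by radix sort. Hence Steps~1--3 take $O(N)$ time. Since $\ell=O(n)$ and $m\le N$, Step~4 takes $O(N+n\log n)$ time. Any output is correct because of Step~5. The next lemma shows that any rejection is correct too.

\begin{lem}\label{lem:reduction}
Suppose that $F$ has a laminar representation. Then Step~1 does not reject, $(H,V,w)$ is a solvable instance of \FIT, and each of its solutions represents $F$.
\end{lem}
\begin{proof}
A block of the given representation that lies within one domain can be split into singletons. Every other block is a component found in Step~1. So the test is passed, and some tree model $T$ of $\cB$ represents $F$. Extend it to $V$ by placing $o_p$ at the median of $\varphi(B_p^1),\varphi(B_p^2),\varphi(B_p^3)$.

We show that $T$ is a solution. The arcs of a specified pair belong to different variables $p$ and $q$. If $pq\notin E$, their overlap is zero by \eqref{eq:rep}, \eqref{eq:dd}, and \eqref{eq:med}. If $pq\in E$, then $a(B,B')=s(B,B')+u(B)+u'(B')$ for $B\ne B'$, with suitable functions $u,u'$. Move each $B\in\cB_p\cap\cB_q$ to a new leaf attached at $\varphi(B)$. For large $\Omega$, the new edge can be given a positive length that makes the equation hold for $B=B'$ too. The vertices $o_p,o_q$ are still the medians of their triples. The new edge lies only on paths of arcs incident with $B$, so no specified overlap has changed. Now \eqref{eq:dd} and two applications of \eqref{eq:med} give the formula in Step~3.

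Let $T'$ be any solution, and put $\delta:=s-s'$, where $s'$ is defined from $T'$. Fix $p\ne q$. It suffices to find functions $u,u'$ with $\delta(B,B')=u(B)+u'(B')$ for all distinct $B\in\cB_p$ and $B'\in\cB_q$. By \eqref{eq:dd},
\begin{equation}\label{eq:delta}
\delta(B,B')=\delta(B,o_q)+\delta(o_p,B')-\delta(o_p,o_q)
\end{equation}
whenever $o_pB$ and $o_qB'$ are arcs of $p$ and $q$ without a common end. This includes the arcs discarded in Step~2, since arcs with the same ends were kept.

If $|\cB_p|,|\cB_q|\ge3$, then \eqref{eq:delta} is the required form. If one of the two sets has size one, there is nothing to prove. Otherwise we may assume $\cB_p=\{o_p,B\}$. A block $B'\in\cB_p\cap\cB_q$ occurs in only one required equation, which can be met by the choice of $u'(B')$. It therefore suffices that $\delta(B,B')-\delta(o_p,B')$ be constant over $B'\in\cB_q\setminus\cB_p$. If $o_q\notin\cB_p$, this follows from \eqref{eq:delta}. If $o_q\in\cB_p$, then $|\cB_q|=2$ and there is at most one such $B'$.
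\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}: Verification}\label{subsec:verify}
It remains to carry out Step~5 without enumerating the pairs $pq\notin E$.

\begin{lem}\label{lem:verify}
Step~5 can be done in $O(N)$ time.
\end{lem}
\begin{proof}
For $pq\in E$, we solve the equations $u_{iq}+u_{jp}=a_{ij}-s(i,j)$ on the finite entries, or find them inconsistent, by a graph search. This takes $O(|A_p||A_q|)$ time.

Let $T_p$ and $T_{pq}$ be the edge sets of the smallest subtrees containing $\varphi(\cB_p)$ and $\varphi(\cB_p\cup\cB_q)$. For $pq\notin E$, formula \eqref{eq:dd} shows that \eqref{eq:rep} can be satisfied exactly when all overlaps between pairs in $\cB_p$ and pairs in $\cB_q$ vanish, that is, when $T_p\cap T_q=\emptyset$. Let $\kappa_e$ be the number of $p$ with $e\in T_p$. The condition holds for all $pq\notin E$ if and only if
\[
\sum_e\binom{\kappa_e}2=\sum_{pq\in E}|T_p\cap T_q|.
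\]
To evaluate both sides, list every $\cB_p$ in depth-first order by one traversal of the tree. The paths between cyclically consecutive members cover every edge of $T_p$ twice. Place $+1$ at both ends of each such path and $-2$ at their lowest common ancestor. Subtree sums then give all $2\kappa_e$ in $O(n)$ time. The same lists give all $|T_p|$. Merging two lists gives $|T_{pq}|$ in $O(|A_p|+|A_q|)$ time, and $|T_p\cap T_q|=\max\{0,|T_p|+|T_q|-|T_{pq}|\}$.

The function $f_1$ is described by the model itself. To obtain $f_2$, fix $i_p\in A_p$ for each $p$. Put $t(i,j):=u_{iq}+u_{jp}$ for $i\in A_p$ and $j\in A_q$, and put $b_i:=\sum_{q\ne p}t(i,i_q)$. Since $t(i,j)=t(i,i_q)+t(i_p,j)-t(i_p,i_q)$, we have
\[
f_2(x)=\sum_i(a_i+b_i)x_i-\frac12\sum_pb_{i_p}\qquad(x\in\DF).
\]
For $pq\notin E$ we have $t=-s$. Hence, for $i\in A_p$,
\[
b_i=\sum_{q:\,pq\in E}\bigl(t(i,i_q)+s(i,i_q)\bigr)+s(i,i_p)-\sum_{X\in\cL:\,i\in X}c(X)\,|X\cap\{i_1,\dots,i_r\}|.
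\]
Two traversals of the tree give the last sum for all $i$.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}, subject to the results of Sections~\ref{sec:closing}--\ref{sec:recovery}.

\subsection{Proofs of Corollaries~\ref{cor:min} and~\ref{cor:two}}
\begin{proof}[Proof of Corollary~\ref{cor:min}]
Compute a representing tree, and form the following network as in~\cite{CZ11}. A source has an arc to each variable $p$. For each $i\in A_p$, there is an arc from $p$ to the block of $i$, whose cost is the coefficient of $x_i$ in $f_2$. Each block $B$ has an arc to $\varphi(B)$. All these arcs have capacity one. Each tree edge $e$ is directed towards the root and has the convex cost $c_e\binom z2$ for flow $z$.

The integral flows of value $r$ from the source to the root correspond to the assignments of finite cost, and the costs agree up to a constant. The network is acyclic and has $O(n)$ arcs. After initial potentials are computed in linear time, the successive shortest path method needs at most $r$ runs of Dijkstra's algorithm, each taking $O(n\log n)$ time.
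\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Fix a point $o$ and put $(x|y):=(d(o,x)+d(o,y)-d(x,y))/2$, so that $0\le(x|y)\le(x|x)$. Take two arcs for each point, all with distinct ends. Prescribe the overlap $1+(x|y)$ for any two distinct arcs belonging to $x$ and $y$, where $x=y$ is allowed.

Suppose that $(\varphi_1,\varphi_2)$ is an embedding into two trees. Join $\varphi_1(o)$ to $\varphi_2(o)$ by an edge of length one, and let both arcs of $x$ run from $\varphi_1(x)$ to $\varphi_2(x)$. This is a solution of \FIT.

Conversely, take any solution. By Lemma~\ref{lem:common} and \eqref{eq:sign}, all paths traverse some edge in the same direction. Let $K_x$ be the intersection of the two paths of $x$. By the same lemma, $K_x\cap K_y$ has length $1+(x|y)$. So the symmetric difference of $K_x$ and $K_y$ has length $(x|x)+(y|y)-2(x|y)=d(x,y)$. This length is the distance between their initial vertices plus the distance between their terminal vertices. The two ends of the paths $K_x$ therefore give an embedding. It suffices to run the algorithm of Theorem~\ref{thm:fit} within its time bound and to check the resulting distances.
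\end{proof}

\section{Algorithm for \CLO}\label{sec:closing}
We close the open vertices one at a time. The paths that start at an open vertex form a rooted subtree, and the other paths reveal as much of its shape as is needed.

\subsection{Merging chains}
Let $h:\Gamma\to\R\cup\{\pm\infty\}$ be a function on a finite set. For each positive value $\theta$ of $h$, we call $\{b\mid h(b)\ge\theta\}$ a {\it level set}. Its {\it gap} is $\theta-\theta'$, where $\theta'$ is the next smaller positive value of $h$, or zero if there is none. The sets obtained in this way from $-h$ are also level sets of $h$, with their gaps negated. All other sets have gap zero. If $h(b)$ is finite, it is the sum of the gaps of the level sets containing $b$.

Sorting each function separately would cost a logarithmic factor. The next lemma avoids this.

\begin{lem}\label{lem:chains}
Let $|\Gamma|=k\ge2$. Suppose that nonzero functions on $\Gamma$ are given by lists of their nonzero values, $\nu$ in total. Suppose also that their level sets, together with $\Gamma$ and all singletons, form a laminar family $\cR$. Then in $O(\nu+k\log k)$ time one can compute the inclusion tree of $\cR$, and the node and the gap of every level set of every function.
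\end{lem}
\begin{proof}
We treat positive and negative parts separately, so let the functions be nonnegative. Start with the tree of $\Gamma$ and the singletons, and insert the functions one by one. Every inner node has at least two children throughout.

Let $h$ have support $W$. Working upwards from the leaves with counters, mark the nodes contained in $W$, and record the minimum of $h$ on each. There are fewer than $2|W|$ such nodes. Let $b$ maximize $h$, and let $\{b\}=R_0\subset R_1\subset\dots\subset R_t$ be its ancestors up to the first one containing $W$. Every level set of $h$ contains $b$ and is therefore comparable with every $R_i$. Since $W$ is a level set, $R_0,\dots,R_{t-1}$ are marked.

Call the children of $R_i$ other than $R_{i-1}$ its {\it side children}. A side child misses $b$, so every level set contains it or is disjoint from it. Thus $h$ is constant on each side child. Sort the marked side children of $R_i$ by this value. The level sets strictly between $R_{i-1}$ and $R_i$ are exactly the sets
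\[
R_{i-1}\cup\bigcup\{C\mid C\text{ is a side child of $R_i$ with $h\ge\theta$ on $C$}\}
\]
that differ from $R_i$, where $\theta$ ranges over the values on the marked side children. Insert these sets, which requires moving only marked nodes. Then walk from $\{b\}$ up to $W$. The level sets are $W$ and the nodes at whose parents the minimum of $h$ drops, and the gaps are read off along the way. Apart from sorting, all this takes $O(|W|)$ time.

We sort by splitting into three parts around the median value, as in multiset sorting~\cite{MS}. Suppose that $R_i$ has $D$ side children, and that the marked ones form groups of equal value of sizes $d_1,d_2,\dots$. An item of group $j$ takes part in at most $1+\log_2(D/d_j)$ rounds. So sorting costs $O\bigl(\sum_jd_j(1+\log(D/d_j))\bigr)$.

Consider the potential $\sum_RD_R\log D_R$ over the inner nodes, where $D_R+1$ is the number of children of $R$. It starts below $k\log k$ and remains nonnegative. The insertion replaces the term for $D$ by the terms for $d_1,d_2,\dots$ and, if it is positive, $D-\sum_jd_j$. Hence the potential falls by at least $\sum_jd_j\log(D/d_j)$. All sorting therefore takes $O(\nu+k\log k)$ time.
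\end{proof}

\subsection{Closing one vertex}
An open vertex of degree at most one can simply be removed from $U$. For the others we use the following procedure.

\begin{description}
\item[Algorithm 2 (for closing an open vertex $a$ of degree $k\ge2$):]
\item[Step 1:] Direct all arcs at $a$ away from $a$, negating the values of each reversed arc. Let $\Gamma$ be the set of their heads. For each arc $\beta$ not incident with $a$, define $h_\beta$ on $\Gamma$ by
\[
h_\beta(b):=\begin{cases}
+\infty&\text{if $b$ is open and is the head of $\beta$},\\
-\infty&\text{if $b$ is open and is the tail of $\beta$},\\
w(ab,\beta)&\text{otherwise}.
\end{cases}
\]
\item[Step 2:] Compute the inclusion tree of the family $\cR$ consisting of $\Gamma$, the singletons, and all level sets of the functions $h_\beta$.
\item[Step 3:] Put $v_{\{b\}}:=b$ for $b\in\Gamma$, and create a new vertex $v_R$, not open, for every other $R\in\cR$. Replace the arcs at $a$ by arcs $\alpha_R$ ($R\in\cR$). Here $\alpha_\Gamma$ runs from $a$ to $v_\Gamma$, and $\alpha_R$ runs from $v_{R'}$ to $v_R$ if $R$ has parent $R'$. Remove $a$ from $U$.
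\item[Step 4:] Put $w(\alpha_R,\alpha_{R'}):=0$ for all distinct $R,R'\in\cR$. For each specified pair $\alpha_R,\beta$ with $\beta$ an old arc, let $w(\alpha_R,\beta)$ be the gap of $R$ in $h_\beta$.\qqed
\end{description}

The new digraph is simple. The pair $\alpha_R,\beta$ is unspecified exactly when $R=\{b\}$ for an open end $b$ of $\beta$, which is exactly when the gap is infinite.

\begin{prop}\label{prop:closing}
Repeated application of Algorithm~2 solves \CLO\ in $O(m+\ell\log\ell)$ time.
\end{prop}
\begin{proof}
(Validity). Take a solution $T$ of the current instance. Root it at $\varphi(a)$ and orient its edges away from the root. Let $R(e)$ be the set of $b\in\Gamma$ placed below $e$. These sets form a laminar family.

Fix $\beta$ not incident with $a$, and put $\hat h(b):=\ov{ab}\beta$. The path $T[\beta]$ first ascends and then descends. The sets $R(e)$ along each part form a chain, and the sets of one chain are disjoint from those of the other. Consequently the level sets of $\hat h$ are the nonempty sets $R(e)$ with $e$ on $T[\beta]$, and a nonempty set $R$ has gap
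\begin{equation}\label{eq:gap}
\sum_{e:\,R(e)=R}c_e\sigma_e(\beta).
\end{equation}
If the head $b$ of $\beta$ lies in $\Gamma$, then $\hat h(b)$ is nonnegative and is the maximum of $\hat h$. Raising it to $+\infty$ makes $\{b\}$ a level set and affects no other set or gap. The tail is symmetric. So the level sets and gaps of $h_\beta$ are those of $\hat h$, except for the singletons of open ends of $\beta$. In particular, $\cR$ is laminar.

An edge with $\emptyset\ne R(e)\notin\cR$ therefore lies only on paths of arcs at $a$. No two such arcs form a specified pair, so we may contract all these edges. Now place $v_R$ at the lowest common ancestor of $\varphi(R)$. The path from the root to $v_R$ consists of the edges with $R(e)\supseteq R$. Hence $T[\alpha_R]$ consists of the edges with $R(e)=R$, traversed forwards. These paths are edge-disjoint, and \eqref{eq:gap} shows that the model solves the new instance.

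Conversely, take any solution of the new instance. The arcs $\alpha_R$ with $b\in R$ form a directed path from $a$ to $b$, so $\sigma_e(ab)=\sum_{R\ni b}\sigma_e(\alpha_R)$ for all $e$. If the pair $ab,\beta$ was specified, then so are all pairs $\alpha_R,\beta$ with $b\in R$. Therefore
\[
\ov{ab}\beta=\sum_{R\ni b}w(\alpha_R,\beta)=h_\beta(b)=w(ab,\beta),
\]
and the old instance is solved.

(Complexity). Keep the nonzero values in cross-linked lists, one for each arc. Let $m_a$ be the number of nonzero values involving arcs at $a$. An arc $\beta$ that occurs in none of these has only singletons as level sets and receives no nonzero value in Step~4, so it can be ignored. Every other $h_\beta$ has at most two infinite values. By Lemma~\ref{lem:chains}, closing $a$ takes $O(m_a+k\log k)$ time.

The number of new nonzero values involving $\beta$ is the number of distinct finite nonzero values of $h_\beta$. This is at most the number of values removed from the list of $\beta$. So neither $m$ nor the list of any surviving arc grows. Also, $w(\alpha_{\{b\}},\beta)\ne0$ implies $w(ab,\beta)\ne0$. Thus, at every remaining open vertex $b$, the degree is unchanged and $m_b$ does not grow. Initially the numbers $m_a$ sum to at most $4m$, and the degrees to at most $2|P|$. This gives the time bound. Finally, closing a vertex of degree $k$ increases the numbers of vertices and arcs by less than $k$ each.
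\end{proof}

\section{Algorithm for \ASS}\label{sec:assembly}
Graph realization finds a tree in which given edge sets are paths. We need more: the paths must have the prescribed directions, and they must share ends as the arcs of $H$ do. A gadget at each vertex of $H$ enforces the shared ends and tells us where directions have to be corrected.

\subsection{Preliminaries}
Consider a connected digraph with a spanning tree, and call the remaining edges {\it chords}. Its {\it network matrix} has a row for each tree edge and a column for each chord. The column of a chord from $x$ to $y$ is the signed incidence vector of the tree path from $x$ to $y$. This matrix is totally unimodular, and it determines and is determined by the space of circulations. We use four known results.
\begin{description}
\item[(F1)] (Bixby and Wagner~\cite{BW}) Given a $0$-$1$ matrix with $\rho$ rows, $\nu$ ones, and no zero row or column, one can find a tree on the rows in which every column is a path, if there is one, in $O(\nu\,\bar\alpha(\nu,\rho))$ time. Here $\bar\alpha$ is the inverse Ackermann function. It is bounded for $\nu\ge\rho\log\log\rho$ and is always $O(\log\log\rho)$, so the time is $O(\nu+\rho\sqrt{\log\rho})$.
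\item[(F2)] (Camion; see \cite[Section~10.1]{Oxley}) Two totally unimodular matrices with the same support differ by sign changes of rows and columns. These signs are found in linear time along a spanning forest of the bipartite graph of nonzero entries.
\item[(F3)] (Whitney; see \cite[Section~5.3]{Oxley}) A graph without isolated vertices that has the same edge set and the same cycles as a simple $3$-connected graph coincides with it up to the names of the vertices.
\item[(F4)] (Hopcroft and Tarjan~\cite{HT}; see also~\cite{GM}) A simple $2$-connected graph can be split in linear time into its {\it triconnected components}. Each is a cycle, a bundle of parallel edges, or a simple $3$-connected graph. Besides original edges they contain {\it virtual} edges, which come in twin pairs and whose ends form $2$-vertex cuts of the graph. The graph is recovered by gluing the components in a tree pattern along twin edges and deleting these edges. Each component is a minor of the graph in which its original edges represent themselves.
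\end{description}
We also note that two orientations of a $2$-connected graph have the same circulations if and only if they are equal or opposite. Indeed, any two edges lie on a common cycle.

\subsection{Constructing the tree}
Let $T$ be an (unknown) solution of \ASS. Extend it to a digraph $G$ as follows.
\begin{itemize}
\item For $v\in V$ and $i=0,1,2$, add a tree edge $e_v^i$ from $\varphi(v)$ to a new vertex $v^i$. Add the chords $v^1v^0$, $v^2v^0$, and $v^1v^2$. These six edges form a $K_4$, the {\it gadget} of $v$. Note that $v^0$ is a sink.
\item For each arc $uv\in P$, add the four chords $u^iv^j$ with $i,j\in\{1,2\}$.
\end{itemize}
The network matrix $M$ of $G$ can be written down without knowing $T$. For example, the column of $u^iv^j$ has $-1$ in row $e_u^i$, $+1$ in row $e_v^j$, and $\tau_e(uv)$ in row $e\in[t]$.

A {\it copy} of $G$ is a connected digraph with the same edge set and the same circulations. A copy is simple, and its network matrix is $M$. In a copy, the tree edges $e_v^0,e_v^1,e_v^2$ are pairwise adjacent, so they have a common vertex, the {\it center} of $v$. We again write $v^i$ for the other end of $e_v^i$. The gadget is again a $K_4$. Its three edges at $v^0$ form the fundamental cut of $e_v^0$, so $v^0$ has degree three in the $2$-connected component that contains the gadget.

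In that component, the neighbors of $v^0$ are pairwise adjacent, so $v^0$ belongs to no $2$-vertex cut. By (F4), $v^0$ lies in a single triconnected component, with its three original edges and no virtual edge. This component is $3$-connected, since $v^0$ has three distinct neighbors. We call $v^0$ a {\it marker} of it.

\begin{description}
\item[Algorithm 3 (for \ASS):]
\item[Step 1:] Apply (F1) to the support of $M$, and join the ends of each path by the corresponding chord. By (F2), orient the edges so that the network matrix is $M$. This gives a copy $G'$.
\item[Step 2:] Split $G'$ into $2$-connected components and these into triconnected components. Orient twin virtual edges alike.
\item[Step 3:] In each triconnected component having a marker that is a source, reverse all edges, including the virtual ones. Glue twin edges again, head to head and tail to tail, and delete them. Join the resulting $2$-connected components at one common vertex, obtaining $G''$.
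\item[Step 4:] Take the spanning tree of $G''$, map each $v\in V$ to its center, and contract all edges $e_v^i$.\qqed
\end{description}

\begin{prop}\label{prop:assembly}
Algorithm~3 solves \ASS\ in $O(\nu+(\ell+t)\sqrt{\log(\ell+t)})$ time, where $\nu$ is the number of nonzero entries of $\tau_1,\dots,\tau_t$.
\end{prop}
\begin{proof}
(Validity). We first show that the markers of a $3$-connected component $R$ of $G'$ are all sinks or all sources. Obtain $R$ from $G'$ by deletions and contractions, and perform the same operations on $G$, discarding isolated vertices. The two minors have the same circulations. By (F3) they are the same undirected graph, so their orientations are equal or opposite. The three edges at any marker have a common head in $G$, and hence in its minor. The assertion follows.

A circulation of a glued graph is the same as a collection of circulations of its components with opposite values on twin edges. Reversing all edges of a component does not change its space of circulations. Hence $G''$ is a copy of $G$. In $G''$ the three gadget edges at each $v^0$ point towards $v^0$. A gadget is oriented either as in $G$ or oppositely, so every gadget of $G''$ is oriented as in $G$. In particular, $e_v^i$ points from the center to $v^i$.

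Let $uv\in P$ and $Q:=\{e_u^1\}\cup\{e\in[t]\mid\tau_e(uv)\ne0\}$. Both $Q\cup\{e_v^1\}$ and $Q\cup\{e_v^2\}$ are paths in the spanning tree of $G''$. The second avoids $e_v^1$ and contains the center of $v$, so $Q$ lies on the same side of $e_v^1$ as that center. Therefore $v^1$ is an end of the path $Q\cup\{e_v^1\}$. By the symmetric argument, $u^1$ is its other end. The column of the chord $u^1v^1$ has the entry $+1$ in row $e_v^1$, so it describes this path traversed from $u^1$ to $v^1$. Removing the first and last edges leaves the path from the center of $u$ to the center of $v$, and its signed incidence vector is $(\tau_e(uv))_{e\in[t]}$. The contractions in Step~4 preserve this.

(Complexity). The matrix $M$ has $O(\ell+t)$ rows and $O(\nu+\ell)$ nonzero entries. Apart from the call to (F1), all steps take linear time.
\end{proof}

\section{Algorithm for \REC}\label{sec:recovery}
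In this section all pairs of distinct arcs are specified, and we fix a solution $T$. Two arcs are {\it neighbors} if their overlap is nonzero. For $S\subseteq P$, let $m_S$ be the number of neighboring pairs in $S$, and let $d_S(\alpha)$ be the number of neighbors of $\alpha$ in $S$. Let $\cX(S)$ consist of all nonempty traces on $S$ and all singletons of $S$. We compute $\cX(S)$ recursively, together with $c_S(X)$ for its members of size at least two.

\subsection{Counting traces}
\begin{lem}\label{lem:count}
\begin{description}
\item[{\rm(1)}] $\sum_{X\in\cX(S)}|X|\le4m_S+2|S|$.
\item[{\rm(2)}] Every $Z\subseteq S$ includes at most $5|Z|$ members of $\cX(S)$.
\item[{\rm(3)}] Every nonnegative function $d$ on $S$ satisfies $\sum_{X\in\cX(S)}\min_{\alpha\in X}d(\alpha)\le5\sum_{\alpha\in S}d(\alpha)$.
\end{description}
\end{lem}
\begin{proof}
(1). The ends of the intersections with its neighbors divide $T[\alpha]$ into at most $2d_S(\alpha)+1$ pieces of constant trace. So $\alpha$ lies in at most $2d_S(\alpha)+2$ members.

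(2). Keep one edge for each nonempty trace included in $Z$, and contract all other edges. The remaining edges have distinct nonempty traces. Hence every vertex of degree one or two is an end of a path of $Z$, and there are at most $2|Z|$ such vertices. A tree with an edge has fewer vertices of degree at least three than leaves. So at most $4|Z|$ edges remain. The singletons add at most $|Z|$ members.

(3). Apply (2) to $Z=\{\alpha\mid d(\alpha)\ge\theta\}$ and integrate over $\theta>0$.
\end{proof}

\subsection{Merging two families}
Let $S$ be the disjoint union of $S_1$ and $S_2$, and suppose that $\cX_k:=\cX(S_k)$ is known for $k=1,2$. Choose leaders $\alpha_X$ and define $\tau_X$ by \eqref{eq:tau}. Regard the arcs of $S_k$ as having pairwise distinct ends. Then \ASS\ is solvable for the vectors $\tau_X$ $(X\in\cX_k)$. Indeed, keep one edge of $T$ for each trace on $S_k$ of size at least two, contract the others, and prolong each path by a private edge. Let $T_k$ be any solution. Its edge set is $\cX_k$.

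Define a square matrix $M_k$ indexed by $\cX_k$, and matrices $J$ and $C$ indexed by $\cX_1\times\cX_2$, by
\begin{align*}
M_k(X,Y)&:=\begin{cases}\tau_Y(\alpha_X)&\text{if }Y\supseteq X,\\0&\text{otherwise},\end{cases}\\
J(X_1,X_2)&:=\sgn w(\alpha_{X_1},\alpha_{X_2})\cdot\mu(X_1\cup X_2),\\
C(X_1,X_2)&:=\sgn w(\alpha_{X_1},\alpha_{X_2})\cdot c_S(X_1\cup X_2).
\end{align*}
Here $\mu$ and $c_S$ refer to $T$. The nonzero entries of $C$ give precisely the traces on $S$ that meet both $S_1$ and $S_2$, with their lengths.

The matrix $M_k$ is triangular with respect to inclusion and has ones on its diagonal. For $X\in\cX_k$, let $K(X)$ be the intersection of the paths $T_k[\alpha]$ with $\alpha\in X$, directed like $T_k[\alpha_X]$. Its edges are the sets $Y\supseteq X$. So {\it row $X$ of $M_k$ is the signed incidence vector of the path $K(X)$}.

\begin{lem}\label{lem:product}
We have $J=M_1CM_2^\top$. The supports of $C$ and $CM_2^\top$ are contained in that of $J$.
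\end{lem}
\begin{proof}
Let an edge $e$ of $T$ have traces $Y_1$ on $S_1$ and $Y_2$ on $S_2$. It contributes to the $(X_1,X_2)$ entry of either side only if $Y_1\supseteq X_1$ and $Y_2\supseteq X_2$. In that case, \eqref{eq:sign} shows that its contribution to the right side is
\[
\sigma_e(\alpha_{X_1})\sigma_e(\alpha_{Y_1})\cdot c_e\sigma_e(\alpha_{Y_1})\sigma_e(\alpha_{Y_2})\cdot\sigma_e(\alpha_{Y_2})\sigma_e(\alpha_{X_2})=c_e\sgn w(\alpha_{X_1},\alpha_{X_2}),
\]
which is also its contribution to the left side. If $C$ or $CM_2^\top$ is nonzero at $(X_1,X_2)$, then the trace of some edge includes $X_1\cup X_2$, and so $J(X_1,X_2)\ne0$.
\end{proof}

\begin{lem}\label{lem:merge}
Given $\cX_1,\cX_2,T_1,T_2$, the nonzero entries of $C$ can be computed in $O(m_S+|S|)$ time.
\end{lem}
\begin{proof}
(Locating the support). For each $X_1\in\cX_1$, choose $\alpha\in X_1$ minimizing $d_S(\alpha)$, and add $X_1$ to a list $L(\beta)$ for every neighbor $\beta\in S_2$ of $\alpha$. By Lemma~\ref{lem:count}~(3), the lists have total length at most $10m_S$. For each $X_2\in\cX_2$, choose $\beta\in X_2$ minimizing $|L(\beta)|$, and put all pairs $(X_1,X_2)$ with $X_1\in L(\beta)$ into a set $\cC$. The same inequality gives $|\cC|\le50m_S$. If $J(X_1,X_2)\ne0$, then every arc of $X_1$ is a neighbor of every arc of $X_2$. Hence $\cC$ contains the support of $J$.

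(Evaluating $J$). For each $X\in\cX_k$ we find a set $W(X)\subseteq X$ of at most two arcs whose paths in $T_k$ intersect in $K(X)$. Scan $X$ while keeping a pair of arcs. Among this pair and the next arc, keep the two with the fewest common edges in $T_k$. By Lemma~\ref{lem:common}, applied to $T_k$ with unit lengths, these two have the same intersection as all three. Each step takes constant time by \eqref{eq:dd}, so the total is $O(m_S+|S|)$ by Lemma~\ref{lem:count}~(1). The initial vertex $a_X$ and terminal vertex $b_X$ of $K(X)$ are medians of ends of the paths of $W(X)$, and they too are found in constant time.

Every member of $\cX_k$ that includes $W(X)$ is an edge of $K(X)$, and so includes $X$. All nonempty traces of $T$ on $S_k$ belong to $\cX_k$. Therefore
\[
\mu(X_1\cup X_2)=\mu(W(X_1)\cup W(X_2)).
\]
By Lemma~\ref{lem:common}, the right side is determined by at most six values of $w$. We number the arcs of $S$ consecutively, and look up these values for all pairs in $\cC$ by one radix sort. This gives $J$ within the stated time.

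(Inverting). Fix $X_2$, and let $Z:=\{X_1\mid(X_1,X_2)\in\cC\}$. By Lemma~\ref{lem:product}, column $X_2$ of $CM_2^\top$ is a vector $y$ that vanishes outside $Z$ and satisfies
\begin{equation}\label{eq:system}
\sum_{Y\in Z}M_1(X,Y)\,y(Y)=J(X,X_2)\qquad(X\in Z).
\end{equation}
Contract all edges of $T_1$ outside $Z$. On the resulting tree, which has $|Z|+1$ vertices, write $y(Y)=\pi(\text{head of }Y)-\pi(\text{tail of }Y)$ for a potential $\pi$. Since the rows of $M_1$ are paths, \eqref{eq:system} becomes
\[
\pi(b_X)-\pi(a_X)=J(X,X_2)\qquad(X\in Z).
\]
The matrix in \eqref{eq:system} is triangular with unit diagonal, so these equations determine $\pi$ up to a constant. Thus the $|Z|$ pairs $\{a_X,b_X\}$ form a connected graph on the $|Z|+1$ vertices, that is, a spanning tree. One traversal of it yields $\pi$, and hence $y$, in $O(|Z|+1)$ time.

The contracted trees are built for all $X_2$ together. In a depth-first traversal of $T_1$, each $X\in\cX_1$ causes four events: the descent along $X$, the ascent along $X$, and the first visits to $a_X$ and to $b_X$. When such an event occurs, append it to the record of every $X_2$ with $(X,X_2)\in\cC$. Reading the record of $X_2$ with a stack gives its contracted tree and the positions of all the required $a_X,b_X$. The total time is $O(|S|+|\cC|)$.

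We now know $CM_2^\top$. The same procedure, applied to its rows with the tree $T_2$, gives $C$.
\end{proof}

\subsection{The recursion}
\begin{description}
\item[Algorithm 4 (for \REC\ on $S\subseteq P$):]
\item[Step 1:] Delete from $S$ the arcs with no neighbor in $S$. If $S$ becomes empty, return the empty list.
\item[Step 2:] Distribute the arcs one by one into $S_1$ and $S_2$, putting each on a side that holds at most half of its previously placed neighbors.
\item[Step 3:] For $k=1,2$, apply Algorithm~4 to $S_k$, add all singletons to obtain $\cX_k$, and construct $T_k$ by Algorithm~3.
\item[Step 4:] Compute $C$ by Lemma~\ref{lem:merge}.
\item[Step 5:] Return each set $X_1\cup X_2$ with $C(X_1,X_2)\ne0$, with length $|C(X_1,X_2)|$. Also return each $X_1\in\cX_1$ with $|X_1|\ge2$ for which
\[
c_S(X_1)=c_{S_1}(X_1)-\sum_{X_2}|C(X_1,X_2)|
\]
is positive, with this length. Do the same for $\cX_2$.\qqed
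\end{description}

\begin{exmp}
Let $\alpha,\beta,\gamma$ be the three paths in the overview, so that $w(\alpha,\beta)=3$, $w(\alpha,\gamma)=2$, and $w(\beta,\gamma)=1$. Take $S_1=\{\alpha,\beta\}$ and $S_2=\{\gamma\}$. On the members $\{\alpha\},\{\beta\},\{\alpha,\beta\}$ of $\cX_1$, the only column of $J$ is $(2,1,1)$, and that of $C$ is $(1,0,1)$. Step~5 returns $\{\alpha,\gamma\}$ and $\{\alpha,\beta,\gamma\}$ with length $1$, and $\{\alpha,\beta\}$ with length $3-1=2$.\qqed
\end{exmp}

\begin{prop}\label{prop:recovery}
Algorithm~4, applied to $P$, solves \REC\ in $O(m+\ell\log\ell)$ time.
\end{prop}
\begin{proof}
(Validity). The arcs deleted in Step~1 lie in no trace of size at least two. The traces meeting both sides are given by $C$. An edge with trace $X_1$ on $S_1$ has trace $X_1$ or $X_1\cup X_2$ on $S$, for some $X_2\in\cX_2$. This proves the formula in Step~5. Step~2 ensures $m_{S_1}+m_{S_2}\le m_S/2$, so the recursion terminates.

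(Complexity). Charge Step~1 to the calling procedure, and let $S$ denote the set that remains after it, so that $|S|\le2m_S$. The signs in \eqref{eq:tau} are looked up by one radix sort. By Lemmas~\ref{lem:count} and~\ref{lem:merge} and Proposition~\ref{prop:assembly}, a call takes $O(m_S+|S|\sqrt{\log\ell})$ time apart from its recursive calls.

The sets at depth $j$ are disjoint, and their numbers $m_S$ sum to at most $m/2^j$. Their sizes therefore sum to at most $\min\{\ell,2m/2^j\}\le\sqrt{2\ell m/2^j}$. Summing over $j$, the total time is
\[
O\bigl(\ell+m+\sqrt{m\,\ell\log\ell}\bigr)=O(m+\ell\log\ell).\qedhere
\]
\end{proof}

Theorems~\ref{thm:fit}, \ref{thm:general}, and~\ref{thm:main} are now proved.

\section{Lower bounds}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1). For any domains and any $E$, the instance with all costs zero is representable. The output determines $f$, and changing any one cost changes $f$. So all $N$ costs must be read.

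For the decision problem, let $r\ge4$, let $A_p=\{2p-1,2p\}$, and let $E$ be complete. Put $a_{ij}=1$ if $i$ and $j$ are both even, and $a_{ij}=0$ otherwise. The set of even numbers, with weight one, gives a laminar representation. Any one entry of a table can be changed so that the double difference of that table becomes zero. By symmetry, let this be the table of the variables $1$ and $2$.

Suppose that a tree model represents the changed instance, and let $\alpha_p$ be the pair $(2p-1,2p)$. By \eqref{eq:dd}, $\ov{\alpha_1}{\alpha_2}=0$ and all other overlaps between distinct $\alpha_p$ are one. Lemma~\ref{lem:common} gives $\mu(\{\alpha_p,\alpha_3,\alpha_4\})=1=\mu(\{\alpha_3,\alpha_4\})$ for $p=1,2$. So $T[\alpha_1]$ and $T[\alpha_2]$ both contain $T[\alpha_3]\cap T[\alpha_4]$, a contradiction. By Lemma~\ref{lem:rep}, the change has turned the answer from yes to no. Hence all $4\binom r2=\Omega(n^2)$ entries must be read.

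(2). Let $A_1=\{1,2\}$ and $A_2=\{3,\dots,n\}$. Put $a_{1j}=0$ and $a_{2j}=\xi_j$, where the reals $\xi_j$ are distinct. This instance is represented by a path from $\varphi(1)$ to $\varphi(2)$ on which each $j$ has position $\xi_j$, up to translation. In every representing model, $\ov{12}{jj'}=\xi_{j'}-\xi_j$. So the projections of the vertices $\varphi(j)$ onto $T[12]$ appear in increasing order of $\xi_j$. The family $\cL$ thus determines which of the $(n-2)!$ orders holds, and $\Omega(n\log n)$ comparisons are needed.

(3). We first show that the instance $F^\circ$ with domains $\{1,2,3\}$ and $\{1',2',3'\}$, and with cost $a_{ij'}$ equal to $0$ for $i=j$ and $1$ otherwise, is not quadratic M${}_2$-representable. If it were, it would be represented by a tree model, by Lemma~\ref{lem:rep}. Let $o$ and $o'$ be the medians of the two domains. By \eqref{eq:dd} and \eqref{eq:med}, $\ov{oi}{o'i'}=-1$ for $i=1,2,3$. An edge traversed in opposite directions by a path from $o$ and a path from $o'$ separates $o$ from $o'$. Hence all three paths $T[oi]$ begin with the edge leading from $o$ towards $o'$. This is impossible for the median $o$.

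Now take a graph $\Gamma$ on $[k]$. Introduce variables $y_0,\dots,y_k,z_0,\dots,z_k$, each with values $\{0,1,2,3\}$. Assign infinite cost to each of the following events:
\begin{itemize}
\item exactly one of $y_i,y_j$ is zero, or exactly one of $z_i,z_j$ is zero;
\item $y_i=z_j=0$, for any $i$ and $j$;
\item $y_i$ and $z_i$ are nonzero and different, where $i\ge1$;
\item $y_i=z_j\ne0$, where $ij$ is an edge of $\Gamma$.
\end{itemize}
Assign cost one if $y_0$ and $z_0$ are nonzero and different. All other costs are zero. Call an assignment {\it trivial} if all $y_i$ are nonzero and all $z_i$ are zero, or vice versa. Trivial assignments have cost zero, and together they use every value. In any other assignment of finite cost, all variables are nonzero, and $y_i=z_i$ $(i\ge1)$ is a proper $3$-coloring of $\Gamma$.

Suppose that $\Gamma$ is not $3$-colorable. Call the nonzero values of the $y_i$ and the zero values of the $z_i$ {\it left}, and call the other values {\it right}. Arrange the variables in a cycle. Form a block from the right values of each variable and the left values of the next. An assignment uses at most one value of every block if and only if its values are all left or all right, that is, if and only if it is trivial. So $f$ is the sum of the indicator functions of the bases of two partition matroids, and both are quadratic M-convex functions.

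Suppose that $\Gamma$ is $3$-colorable, and that $f=f_1+f_2$ with quadratic M-convex summands. Fix $y_i=z_i$ $(i\ge1)$ according to a coloring, and set the coordinates of $y_0=0$ and $z_0=0$ to zero. The restrictions of $f_1$ and $f_2$ to the six remaining coordinates inherit the exchange axiom. They are quadratic, with finite linear and constant terms, because each of the six coordinates is used by a remaining assignment of finite cost. Their sum is the function of $F^\circ$, a contradiction.

Thus the instance is quadratic M${}_2$-representable if and only if $\Gamma$ is not $3$-colorable.
\end{proof}

\end{document}
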